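# The Navier–Stokes limit of the Landau equation for large, ill-prepared, critical data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the incompressible Navier–Stokes–Fourier limit of the Landau equation on the torus for all potentials $-3\le\gamma\le1$, including the Coulomb potential. The data may be large, may contain acoustic waves and a kinetic initial layer, and are measured in scaling-critical norms. The kinetic solution exists and converges strongly, modulo explicit oscillations, as long as the Navier–Stokes solution exists. For more regular data we obtain the optimal rate $\varepsilon$. For $\gamma>-2$ we also prove that smoothing in $x$ is uniform in the Knudsen number.

## 1. Introduction

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $-3\le\gamma\le1$, and
$$Q(G,F)=\nabla_v\cdot\int a(v-v_*)\,(G_*\nabla F-F\nabla G_*)\,dv_*,\qquad a(z)=|z|^{\gamma}\big(|z|^2I-z\otimes z\big).$$
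Put $\Gamma_0(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$. Let $\Gamma$ be its symmetrization and $Lf=2\Gamma(\sqrt\mu,f)$. For $F=\mu+\varepsilon\sqrt\mu f$ and $0<\varepsilon\le1$, the Landau equation in the Navier–Stokes scaling is
$$\partial_tf+\varepsilon^{-1}v\cdot\nabla_xf=\varepsilon^{-2}Lf+\varepsilon^{-1}\Gamma(f,f),\qquad f(0)=f_{\rm in}.\tag{1.1}$$

### 1.1. Known results

Carrapatoso, Rachid and Tristani [CRT] proved strong convergence for $\gamma\ge-2$ and small data in a weighted $H^3_xL^2_v$ space, with a well-prepared fluid part. Their rate is $\varepsilon^\beta$, $\beta\le1/2$, for fluid data in $H^{3+\beta}$. They also gain one $x$-derivative at the cost $\varepsilon^{-1}t^{-3/2}$, and describe the non-uniformity in $\varepsilon$ as expected.

The strongest related results that I know are the following.

* Guo [G2] treats very soft potentials for small smooth prepared data. Jiang and Xiong [JX] include acoustic waves in this smooth setting.
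* Gallagher and Tristani [GT] remove smallness for hard spheres. On the torus their data are well prepared.
* Gervais and Lods [GL] treat large data for $\gamma\ge-2$, in $H^s_x$ with $s>3/2$. They work in the whole space, where acoustic waves disperse.
* Cao and Carrapatoso [CC] treat the non-cutoff Boltzmann equation without a spectral gap. Their data are small in the Wiener algebra, with a well-prepared fluid part.
* Carrapatoso, Gallagher and Tristani [CGT] reach large fluid data in $H^{1/2}(\mathbb T^3)$ for $\gamma\ge-2$. The fluid part is well prepared and truncated at frequency $\varepsilon^{-a}$, $a<1/4$. The microscopic part is $o(1)$ in $H^{1/2}_x$ and $o(\varepsilon^{-b})$ in $H^\ell_x$, with $b<1/2$ and $\ell>3/2$.

### 1.2. Spaces

Let $H=L^2(\mathbb R^3_v)$. Let $V$ be the space with norm
$$|f|_V^2=\int\langle v\rangle^\gamma\big(|\nabla f|^2+|v\wedge\nabla f|^2+\langle v\rangle^2|f|^2\big)dv,$$
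and let $V'$ be its dual for the $L^2$ pairing. For $\gamma<-2$, $V$ is not contained in $H$.

Let $P$ be the orthogonal projection onto $\mathcal N=\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$, and write $f^\perp=f-Pf$. The projection is also bounded on $V$ and $V'$. **All data are real and satisfy $\int_{\mathbb T^3}Pf_{\rm in}\,dx=0$.**

Write $f_k$ for the Fourier coefficients in $x$. For $E\in\{H,V,V'\}$ set
$$\|f\|_{\mathcal WE}=\sum_k|f_k|_E,\qquad \|f\|_{H^sE}^2=\sum_k\langle k\rangle^{2s}|f_k|_E^2,\qquad \|f\|_{\ell^1L^p(I;E)}=\sum_k\|f_k\|_{L^p(I;E)}.$$
The last norm dominates that of $L^p(I;\mathcal WE)$. We omit $E$ for functions with values in a finite-dimensional space. Thus $\mathcal W\subset L^\infty$ is the Wiener algebra.

A *solution* of (1.1) is a distributional solution with $f_k\in C_tH$ that belongs to $\ell^1L^\infty H\cap\ell^1L^2V$ on compact time intervals.

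The fluid data belong to the space $\mathbb B$ of mean-zero distributions with finite norm
$$\|U\|_{\mathbb B}^2=\int_0^\infty\|e^{t\Delta}U\|_{\mathcal W}^2dt=\sum_{k,l\neq0}\frac{|U_k||U_l|}{|k|^2+|l|^2}\simeq\sum_{j\ge0}\Big(2^{-j}\!\!\sum_{2^j\le|k|<2^{j+1}}\!\!|U_k|\Big)^2 .$$
This is the critical Fourier–Besov space of [CW, IT]. The last expression gives
$$\|U\|_{\mathbb B}\lesssim\|U\|_{H^{1/2}},\qquad \|U\|_{\mathbb B}\lesssim\sum_k|k|^{-1}|U_k|,\qquad \sup_{r\ge1}r^{-1}\sum_{|k|\le r}|U_k|\lesssim\|U\|_{\mathbb B}.\tag{1.2}$$

### 1.3. The limit system

Identify $U=(\rho+u\cdot v+\theta\frac{|v|^2-3}2)\sqrt\mu\in\mathcal N$ with $(\rho,u,\theta)$. Put $p=\rho+\theta$ and $\vartheta=(3\theta-2\rho)/5$. Then
$$|U|^2:=|U|_H^2=|u|^2+\tfrac35|p|^2+\tfrac52|\vartheta|^2.$$

The Hermitian matrix $\mathsf A(k)=P(v\cdot k)P$ maps $(u,p,\vartheta)$ to $(kp,\frac53k\cdot u,0)$. Its eigenvalues are $\sigma c_s|k|$, where $\sigma\in\{0,\pm1\}$ and $c_s=\sqrt{5/3}$. Let $\Pi_\sigma(k)$ be the eigenprojections. The projection $\Pi_0$ retains $\vartheta$ and the Leray projection $\mathbb Pu$. We call $U$ *well prepared* if $U=\Pi_0U$.

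With $\Phi=(v\otimes v-\frac{|v|^2}3I)\sqrt\mu$ and $\Theta=\frac{|v|^2-5}2v\sqrt\mu$, define the positive numbers
$$\nu_1=-\tfrac1{10}\sum_{i,j}\langle L^{-1}\Phi_{ij},\Phi_{ij}\rangle,\qquad \nu_2=-\tfrac2{15}\sum_i\langle L^{-1}\Theta_i,\Theta_i\rangle,\qquad \nu_3=\tfrac{2\nu_1+\nu_2}3,$$
and let $\nu=\min_i\nu_i$. The Navier–Stokes–Fourier system is
$$\partial_tu+\mathbb P\operatorname{div}(u\otimes u)=\nu_1\Delta u,\qquad \partial_t\vartheta+\operatorname{div}(\vartheta u)=\nu_2\Delta\vartheta,\qquad \operatorname{div}u=0,\quad p=0.\tag{1.3}$$

Let $\bar{\mathsf D}(k)$ multiply $\mathbb Pu$ by $\nu_1|k|^2$, $\vartheta$ by $\nu_2|k|^2$, and the ranges of $\Pi_{\pm1}$ by $\nu_3|k|^2$. In the coordinates $(\rho,u,\theta)$, set
$$q_k(U,U')=-\tfrac i2\Big(0,\ (k\cdot u)u'+(k\cdot u')u-\tfrac23(u\cdot u')k,\ \tfrac53(\theta\,k\cdot u'+\theta'\,k\cdot u)\Big).$$
The full limit system is
$$\partial_tU+\bar{\mathsf D}U=\bar q(U,U),\qquad \bar q(U,U')_k=\sum_{\substack{l+m=k\\ \sigma|k|=\sigma_1|l|+\sigma_2|m|}}\Pi_\sigma(k)\,q_k\big(\Pi_{\sigma_1}(l)U_l,\Pi_{\sigma_2}(m)U'_m\big).\tag{1.4}$$
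We write $U^\varepsilon(t)=e^{-it\mathsf A/\varepsilon}U(t)$. This is $\Pi_0U$ plus fast acoustic waves, and the latter tend weakly to zero.

### 1.4. Results

Fix $T\in(0,\infty]$ and an $\mathcal N$-valued datum $U_{\rm in}\in\mathbb B$, of any size. Our only assumption on it is:

**(NS)** The Navier–Stokes equation in (1.3), with datum $\mathbb Pu_{\rm in}$, has a mild solution in $L^2(0,T;\mathcal W)$.

This always holds for small $T$. For $H^{1/2}$ data it holds for every $T$ below the Fujita–Kato lifespan, and for $T=\infty$ if that lifespan is infinite. Indeed, near $t=0$ the same Picard iterates converge in both settings. At later times the Fujita–Kato solution is smooth, and it decays exponentially if it is global.

**Theorem 1 (critical hydrodynamic limit).** Let $-3\le\gamma\le1$ and assume (NS). Then (1.4) has a unique mild solution $U\in L^2(0,T;\mathcal W)$ with datum $U_{\rm in}$, and $\Pi_0U$ solves (1.3). If $U_{\rm in}$ is well prepared, then $U^\varepsilon=U=\Pi_0U$.

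There are $\eta,C>0$ and a function $\operatorname{osc}(\varepsilon)$ tending to $0$ as $\varepsilon\to0$, depending only on $\gamma$ and $U$, with the following properties.

(i) Suppose $f_{\rm in}\in\mathcal WH$ and
$$\delta:=\|Pf_{\rm in}-U_{\rm in}\|_{\mathbb B}+\varepsilon\|f_{\rm in}\|_{\mathcal WH}+\operatorname{osc}(\varepsilon)\le\eta.$$
Then (1.1) has a unique solution on $[0,T)$, and
$$\|f\|_{L^\infty(0,T;\mathcal WH)}+\varepsilon^{-1}\|f^\perp\|_{L^2(0,T;\mathcal WV)}\le C\|f_{\rm in}\|_{\mathcal WH},$$
$$\|f-U^\varepsilon\|_{L^2(0,T;\mathcal WV)}+\|Pf-U^\varepsilon\|_{L^\infty(0,T;\mathbb B)}\le C\delta.$$

(ii) We have $\operatorname{osc}(\varepsilon)=O(\varepsilon)$ if $U_{\rm in}\in\mathcal W$ is well prepared. The same holds without preparation if $|D_x|^4U_{\rm in}\in\mathcal W$.

(iii) The rate $\varepsilon$ is optimal. If $U_{\rm in}\ne0$ and $\varepsilon,\delta\to0$, then
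$$\liminf\varepsilon^{-1}\|f-U^\varepsilon\|_{L^2(0,T;\mathcal WV)}>0.$$

Both $\|Pf_{\rm in}\|_{\mathbb B}$ and $\varepsilon\|f_{\rm in}\|_{\mathcal WH}$ are invariant under the symmetry $(\varepsilon,f)\mapsto(\varepsilon/n,\,nf(n^2t,nx,v))$ of (1.1).

The microscopic datum may have size $o(1/\varepsilon)$, and this threshold is sharp. To see this, take $U=0$ and $f_{\rm in}=\varepsilon^{-1}\varphi(v)$ with $\varphi\perp\mathcal N$ small and nonzero. Then $\|f\|_{L^2(0,\varepsilon^2;V)}$ is positive and independent of $\varepsilon$.

**Theorem 2 (uniform smoothing).** For $s\ge0$, the solution in Theorem 1(i) satisfies $\sup_t\|f(t)\|_{H^sH}\le C_s\|f_{\rm in}\|_{H^sH}$. If $\gamma>-2$, put $\alpha=(2+\min(\gamma,0))/6$. Then for $n\ge0$ and $0<t<T$,
$$\|f(t)\|_{H^{s+n}H}\le C_{s,n}\Big(1+t^{-1/2}+\varepsilon^{\frac1\alpha-1}t^{-\frac1{2\alpha}}\Big)^n\|f_{\rm in}\|_{H^sH}.$$
The constants do not depend on $\varepsilon$.

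For $\gamma\ge0$ and $t\le1$, one derivative therefore costs $t^{-1/2}+\varepsilon^2t^{-3/2}$.

**Theorem 3 (Sobolev convergence).** Let $-3\le\gamma\le1$ and $s\ge1/2$. Suppose that $f^\varepsilon_{\rm in}\to f_{\rm in}$ in $H^sH$ and $\varepsilon\|f^\varepsilon_{\rm in}\|_{\mathcal WH}\to0$; the second condition is automatic for $s>3/2$. Assume (NS) for $U_{\rm in}=Pf_{\rm in}$. Let $f^\varepsilon$ be the solutions given by Theorem 1 for small $\varepsilon$.

(a) As $\varepsilon\to0$,
$$\sum_k\langle k\rangle^{2s}\sup_{0\le t<T}\Big|\big(f^\varepsilon-U^\varepsilon-e^{tL/\varepsilon^2}f_{\rm in}^\perp\big)_k\Big|_H^2\to0 .$$
If also $\varepsilon\|f^\varepsilon_{\rm in}\|_{H^{s+1}H}\to0$, then $f^\varepsilon-U^\varepsilon\to0$ in $L^2(0,T;H^{s+1}V)$.

(b) If $s>3/2$, $0\le\beta\le1$, and $f_{\rm in}=U_{\rm in}\in H^{s+\beta}$ is well prepared, then
$$\|f^\varepsilon-U\|_{L^\infty(0,T;H^sH)}\lesssim\varepsilon^\beta+\|f^\varepsilon_{\rm in}-U_{\rm in}\|_{H^sH}.$$

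### 1.5. What is new

Theorem 3(a) with $s=1/2$ contains the convergence statement of [CGT] for the Landau equation and extends it in three ways:

* It includes very soft and Coulomb potentials.
* It allows acoustic waves and kinetic layers of arbitrary size.
* It replaces $a<1/4$ and $b<1/2$ by the scale-invariant values $a=b=1$.

Theorem 1 allows still rougher data and gives the optimal rate without preparing the microscopic part. Theorem 2 removes the singularity in $\varepsilon$ from the spatial smoothing of [CRT] when $\gamma>-2$. We do not track the velocity weights or the velocity smoothing of [CRT]. The sign of $F$ plays no role.

The main tool is Lemma 3.2, a Chapman–Enskog estimate that holds at all frequencies and needs no spectral gap. We also use the Wiener-algebra framework of [DLSS], the moment method of [BGL], compensating functions [Ka], a hypoelliptic estimate in the spirit of [Bo], and filtering [Sc]. The resonance structure of (1.4) is known from the low Mach number limit [Ma, Da, JL]. We prove the facts about it that we need.

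## 2. The collision operator

We use the following classical facts, valid for $-3\le\gamma\le1$; see [G1]. The operator $L$ is symmetric, commutes with orthogonal transformations, and has kernel $\mathcal N$. Moreover $P\Gamma=0$, and
$$-\langle Lf,f\rangle\ge c|f^\perp|_V^2.\tag{2.1}$$
Put $|f|_-=|\langle v\rangle^{\min(0,1+\gamma/2)}f|_H$, so that $|f|_-\le\min(|f|_H,|f|_V)$.

**Lemma 2.1.**

(a) $|\Gamma(f,g)|_{V'}\lesssim|f|_-|g|_V+|f|_V|g|_-$.

(b) For $\omega=\min(\langle v\rangle,n)^m$ with $m\ge0$, uniformly in $n\geq 1$,
$$-\operatorname{Re}\langle Lg,\omega^2g\rangle\ge c|\omega g|_V^2-C_m|g|_V^2.$$

(c) $\Gamma(U,U')=-\frac12L(UU'/\sqrt\mu)$ for $U,U'\in\mathcal N$.

*Proof.* Since $a(z)z=0$,
$$\langle\Gamma_0(f,g),h\rangle=-\int J\cdot\overline{(\nabla h+\tfrac v2h)}\,dv,\qquad J=\int a(v-v_*)\sqrt{\mu_*}\,(f_*\nabla g-g\nabla f_*)\,dv_*.$$
For a vector $X$ write $[X]^2=\langle v\rangle^\gamma(|X|^2+|v\wedge X|^2)$. We have $a(z)X\cdot Y=|z|^\gamma(z\wedge X)\cdot(z\wedge Y)$. Treating $|v-v_*|\le1$ and $|v-v_*|\ge1$ separately gives
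$$|a(v-v_*)X\cdot Y|\lesssim(1+|v-v_*|^{-1})\langle v_*\rangle^5[X][Y].$$
Since $|z|^{-1}\in L^2_{\rm loc}$, the Cauchy–Schwarz inequality yields
$$|J\cdot Y|\lesssim\Big(|\mu^{1/4}f|_H[\nabla g]+|\mu^{1/4}\nabla f|_H\langle v\rangle^{1+\gamma/2}|g|\Big)[Y].\tag{2.2}$$
This proves (a) for $\gamma\le-2$. For $\gamma>-2$, integrate the term containing $\nabla f_*$ by parts and use $|\operatorname{div}a(z)|\lesssim|z|^{\gamma+1}$. This replaces $|\mu^{1/4}\nabla f|_H$ by $|\mu^{1/4}f|_H$ in (2.2), and (a) follows again.

For (b), write $L=L_1+L_2$ with $L_1=\Gamma_0(\sqrt\mu,\cdot)$ and $L_2=\Gamma_0(\cdot,\sqrt\mu)$. By the Gaussian factors in (2.2), both $\langle L_2g,\omega^2g\rangle$ and $\langle L_2(\omega g),\omega g\rangle$ are $O_m(|g|_V^2)$. For $L_1$ we have $J=(a*\mu)(\nabla g+vg/2)$, whence
$$-\operatorname{Re}\langle L_1g,\omega^2g\rangle=-\langle L_1(\omega g),\omega g\rangle-\int(a*\mu)\nabla\omega\cdot\nabla\omega\,|g|^2dv.$$
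As $\omega$ is radial, the last integral is at most $C_m\int\langle v\rangle^{\gamma-2}\omega^2|g|^2$. This is bounded by an arbitrarily small multiple of $|\omega g|_V^2$ plus a multiple of $|g|_V^2$. Apply (2.1) to $\omega g$ and use $|P(\omega g)|\lesssim_m|g|_V$.

For (c), expand $Q(M_s,M_s)=0$ to second order in $s$ for the Maxwellians $M_s=\mu\exp(sU/\sqrt\mu)$, and polarize. ∎

By (a), (2.1) and the Lax–Milgram theorem, $L$ is an isomorphism from $\{g\in V:Pg=0\}$ onto $\{S\in V':PS=0\}$. If $S$ is in addition a polynomial times $\sqrt\mu$, then (b) gives $\langle v\rangle^mL^{-1}S\in V$ for all $m$.

Define the $\mathcal N$-valued map $\mathsf R=\mathsf R(k)$ by
$$\langle\mathsf Rg,U\rangle=\big\langle g,L^{-1}((v\cdot k)U)^\perp\big\rangle,\qquad U\in\mathcal N.$$
Then $\mathsf RP=0$, $\mathsf RLg=P(v\cdot k)g^\perp$, and
$$|\mathsf Rg|\lesssim|k|\min(|g|_H,|g|_V,|g|_{V'}),\qquad|\mathsf R(v\cdot k)g|\lesssim|k|^2|g|_V.\tag{2.3}$$

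Let $\mathsf D=-\mathsf R(v\cdot k)|_{\mathcal N}$. Since $((v\cdot k)U)^\perp=\Phi k\cdot u+\theta\,\Theta\cdot k$, isotropy gives
$$\langle\mathsf DU,U\rangle=\nu_1\big(|k|^2|u|^2+\tfrac13|k\cdot u|^2\big)+\tfrac52\nu_2|k|^2|\theta|^2.$$
Evaluating this form on the eigenspaces of $\mathsf A$ shows that $\sum_\sigma\Pi_\sigma\mathsf D\Pi_\sigma=\bar{\mathsf D}$.

Next, $(U^2/\sqrt\mu)^\perp$ equals $\Phi u\cdot u+2\theta\,u\cdot\Theta$ plus a radial function orthogonal to $\mathcal N$. We have $\langle\Phi_{ij},\Phi_{lm}\rangle=\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}-\frac23\delta_{ij}\delta_{lm}$ and $\langle\Theta_i,\Theta_j\rangle=\frac52\delta_{ij}$. With Lemma 2.1(c), these give
$$i\mathsf R(k)\Gamma(U,U')=-\tfrac i2P(v\cdot k)(UU'/\sqrt\mu)^\perp=q_k(U,U').\tag{2.4}$$

Finally, let $\mathsf B$ be a Hermitian matrix on $\mathcal N$ and $k\ne0$. Put $\bar{\mathsf B}=\sum_\sigma\Pi_\sigma\mathsf B\Pi_\sigma$. The Hermitian matrix
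$$\mathsf M_{\mathsf B}=\sum_{\sigma\ne\sigma'}\frac{\Pi_\sigma\mathsf B\Pi_{\sigma'}}{ic_s|k|(\sigma-\sigma')}\qquad\text{satisfies}\qquad i[\mathsf A,\mathsf M_{\mathsf B}]=\mathsf B-\bar{\mathsf B}.\tag{2.5}$$

## 3. Linear estimates at one frequency

Fix $k\in\mathbb Z^3$ and $I=[t_0,t_1]$. Consider
$$\partial_tf+i\varepsilon^{-1}(v\cdot k)f=\varepsilon^{-2}Lf+\varepsilon^{-1}S,\qquad f(t_0)\in H,\quad S\in L^2(I;V'),\quad PS=0.\tag{3.1}$$
If $k=0$ we assume $Pf(t_0)=0$, so that $Pf\equiv0$. Constants in this section depend only on $\gamma$.

We first record an energy identity. Suppose $f\in L^\infty H\cap L^2V$ and $(\partial_t+i\varepsilon^{-1}v\cdot k)f=F\in L^2V'$. Then $f\in C(I;H)$. If $K$ is self-adjoint, bounded on $H$ and on $V$, and $[K,v\cdot k]$ is bounded on $H$, then
$$\tfrac d{dt}\langle Kf,f\rangle=-\varepsilon^{-1}\langle i[K,v\cdot k]f,f\rangle+2\operatorname{Re}\langle F,Kf\rangle.\tag{3.2}$$
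Indeed, this is the usual Lions identity for $\zeta(v/n)f$, where $\zeta$ is a radial cutoff. These cutoffs converge strongly to the identity on $H$, $V$ and $V'$, so we may let $n\to\infty$. Taking $K=\mathrm{Id}$ and a difference of two cutoffs gives the continuity.

Consequently (3.1) has a unique solution in $C(I;H)\cap L^2(I;V)$. For existence, truncate $v\cdot k$, apply Lions' theorem in $V\cap H$, and pass to the limit using (2.1).

Set $\kappa=\min(\langle k\rangle,\varepsilon^{-1})$. If $\gamma>-2$, set
$$\lambda(|k|)=\min\big(|k|^2,\ \varepsilon^{-2}(\varepsilon|k|)^{2\alpha}\big).$$
Otherwise set $\lambda=0$.

**Lemma 3.1.** There is a Hermitian form $\mathcal E_k$, depending on $\varepsilon$, with $\frac12|f|_H^2\le\mathcal E_k(f)\le2|f|_H^2$, such that solutions of (3.1) satisfy
$$\tfrac d{dt}\mathcal E_k(f)+c\big(\varepsilon^{-2}|f^\perp|_V^2+\kappa^2|f|_V^2+\lambda|f|_H^2\big)\le C|S|_{V'}^2.$$
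In particular, with $N=|f(t_0)|_H+\|S\|_{L^2V'}$,
$$\|f\|_{L^\infty H}+\varepsilon^{-1}\|f^\perp\|_{L^2V}+\kappa\|f\|_{L^2V}\lesssim N.\tag{3.3}$$

*Proof.* Write $h=f^\perp$. By (2.1),
$$\tfrac d{dt}|f|_H^2+c\varepsilon^{-2}|h|_V^2\le C|S|_{V'}^2.\tag{3.4}$$
This settles $k=0$. For $k\neq0$ let $e=k/|k|$ and $\xi=\varepsilon|k|$.

*The fluid part.* Let $E=(1-P)(v\cdot e)P$ and $\mathsf B=2E^*E$. Put $K_1=i(E-E^*)+\mathsf M_{\mathsf B}P$, with (2.5) taken at the vector $e$. Then
$$P\,i[K_1,v\cdot e]\,P=\mathsf B-(\mathsf B-\bar{\mathsf B})=\bar{\mathsf B}.$$
If an eigenvector of $\mathsf A(e)$ belonged to $\ker E$, it would be an $L^2$ eigenfunction of multiplication by $v\cdot e$. This is impossible. Hence $\bar{\mathsf B}\ge c>0$, uniformly in $e$ by rotation.

The operators $K_1$ and $[K_1,v\cdot e]$ have finite rank and are built from Schwartz functions. Therefore (3.2) gives
$$\varepsilon^2\tfrac d{dt}\langle K_1f,f\rangle\le-c\xi|Pf|^2+C\xi|h|_V^2+C\big(|h|_V+\varepsilon|S|_{V'}\big)\big(|Pf|+|h|_V\big).$$
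Multiply by $b=\xi/(1+\xi^2)$, and note that $b^2\le b\xi\le1$ and $\varepsilon^{-2}b\xi\simeq\kappa^2$. Young's inequality yields
$$\tfrac d{dt}\,b\langle K_1f,f\rangle\le-c\kappa^2|Pf|^2+C\varepsilon^{-2}|h|_V^2+C|S|_{V'}^2.$$
Adding a small multiple of this to (3.4) proves the lemma without the term in $\lambda$.

*The term in $\lambda$.* Let $\gamma>-2$. For $\xi\le1$ we already have $\lambda|f|_H^2\lesssim\kappa^2|f|_V^2$. For $\xi\ge1$ put
$$\chi=\langle v\rangle^{\min(\gamma,0)/2},\qquad X=-i\xi^{-1/3}e\cdot\nabla_v,\qquad K_2=\chi\arctan(X)\chi.$$
The function $\arctan$ and all its derivatives are bounded. Hence $\arctan(X)$ and $(1+X^2)^{-1}$ are bounded on each polynomially weighted $L^2$ space, uniformly in $\xi\geq1$. They commute with $\nabla_v$, and
$$i[\arctan(X),v]=\xi^{-1/3}(1+X^2)^{-1}e.$$
It follows that $K_2$ is uniformly bounded on $H$ and on $V$.

Using $(1+X^2)^{-1}\ge1-X^2$ and $|\nabla_v(\chi f)|_H\lesssim|f|_V$ in (3.2), we get
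$$\tfrac d{dt}\langle K_2f,f\rangle\le-\varepsilon^{-2}\xi^{2/3}|\chi f|_H^2+C\varepsilon^{-2}|f|_V^2+C|S|_{V'}^2.$$
Hölder's inequality gives $|f|_H\le|\chi f|_H^{3\alpha}|f|_V^{1-3\alpha}$, so $\xi^{2\alpha}|f|_H^2\le\xi^{2/3}|\chi f|_H^2+|f|_V^2$. Since $\kappa=1/\varepsilon$ here, adding a small multiple of $\langle K_2f,f\rangle$ to the previous form completes the proof. ∎

Let $G^\varepsilon(t)=e^{-t(i\mathsf A/\varepsilon+\bar{\mathsf D})}$. The two matrices commute, and $|G^\varepsilon(t)|\le e^{-\nu|k|^2t}$.

**Lemma 3.2 (Chapman–Enskog estimate).** Let $f$ solve (3.1), and put
$$Z(t)=G^\varepsilon(t-t_0)Pf(t_0)+\int_{t_0}^tG^\varepsilon(t-s)\,i\mathsf RS(s)\,ds.$$
Then
$$\|f-Z\|_{L^2V}\lesssim\varepsilon N,\qquad\|Pf-Z\|_{L^\infty}\lesssim\varepsilon|k|N.$$

*Proof.* For $k=0$ we have $Z=Pf=0$, and (3.3) applies. For $k\ne0$, Young's inequality gives $\|Z\|_{L^\infty}+|k|\|Z\|_{L^2}\lesssim N$. Together with (3.3), this settles the case $\varepsilon|k|\ge1$.

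Let $0<\varepsilon|k|\le1$, and write $U=Pf$, $h=f^\perp$. Applying $P$ and $i\varepsilon\mathsf R$ to (3.1) gives
$$\partial_tU=-i\varepsilon^{-1}\mathsf AU-i\varepsilon^{-1}P(v\cdot k)h,$$
$$\partial_t(i\varepsilon\mathsf Rh)=i\varepsilon^{-1}P(v\cdot k)h-\mathsf DU+\mathsf R(v\cdot k)h+i\mathsf RS.$$
Let $\mathsf M=\mathsf M_{\mathsf D}$, which is $O(|k|)$, and set $Y=U+\varepsilon\mathsf MU+i\varepsilon\mathsf Rh$. The singular terms in $h$ cancel, and (2.5) gives
$$\partial_tY+(i\varepsilon^{-1}\mathsf A+\bar{\mathsf D})Y=i\mathsf RS+\mathcal R,$$
$$\mathcal R=\big(\mathsf R(v\cdot k)-i\mathsf MP(v\cdot k)-\mathsf{AR}\big)h+\bar{\mathsf D}(Y-U).$$
By (2.3) and (3.3),
$$\|Y-U\|_{L^2}\lesssim\varepsilon N,\qquad\|Y-U\|_{L^\infty}\lesssim\varepsilon|k|N,\qquad\|\mathcal R\|_{L^2}\lesssim\varepsilon|k|^2N.$$
Moreover,
$$Y-Z=G^\varepsilon(t-t_0)(Y-U)(t_0)+\int_{t_0}^tG^\varepsilon(t-s)\mathcal R(s)\,ds.$$
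This is $O(\varepsilon N)$ in $L^2$ and $O(\varepsilon|k|N)$ in $L^\infty$. Finally, $\|h\|_{L^2V}\lesssim\varepsilon N$ by (3.3). ∎

## 4. The limit system

Write $[\![f]\!]_t=\|f\|_{L^2(0,t;\mathcal WV)}+\|Pf\|_{L^\infty(0,t;\mathbb B)}$. Define the symmetric bilinear operators
$$\Psi^\varepsilon(f,g)(t)=\int_0^tG^\varepsilon(t-s)\,i\mathsf R\Gamma(f,g)(s)\,ds,\qquad\bar\Psi(U,U')(t)=\int_0^te^{-(t-s)\bar{\mathsf D}}\bar q(U,U')(s)\,ds.$$
If $k\neq0$ and $|y(t)|\le\int_0^t|k|e^{-\nu|k|^2(t-s)}F(s)\,ds$, then
$$\|y\|_{L^2}+|k|^{-1}\|y\|_{L^\infty}\lesssim\|F\|_{L^1}.\tag{4.1}$$
Sum over $k$ and use (1.2), Lemma 2.1(a) and (2.3). For $\Psi=\Psi^\varepsilon$ or $\bar\Psi$ we obtain
$$\|\Psi(f,g)\|_{\ell^1L^2(0,t)}+[\![\Psi(f,g)]\!]_t\lesssim\int_0^t\|f\|_{\mathcal WV}\|g\|_{\mathcal WV}\,ds.\tag{4.2}$$

We use Gronwall's lemma in the following form. It follows by splitting $(0,T)$ into intervals on which $\|a\|_{L^2}\le1/2$.

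**(G)** Let $a\in L^2(0,T)$ and $y\in L^2_{\rm loc}[0,T)$ be nonnegative. If $\|y\|_{L^2(0,t)}\le b+\int_0^tay$ for all $t<T$, then $\|y\|_{L^2(0,T)}\le C(\|a\|_{L^2})\,b$.

**Proposition 4.1.** Under (NS), the assertions of Theorem 1 about (1.4) hold.

*Proof.* By (4.2), the contraction principle gives a unique maximal solution $U\in L^2_{\rm loc}([0,T^*);\mathcal W)$. If $T^*<\infty$, its $L^2(0,T^*;\mathcal W)$ norm is infinite. Otherwise (4.2) would give $U(T^*)\in\mathbb B$, and the solution could be continued. It therefore suffices to bound $U$ in $L^2(0,T_1;\mathcal W)$, where $T_1=\min(T,T^*)$.

*The incompressible part.* A resonance with $\sigma=0$ has either $\sigma_1=\sigma_2=0$, or $\sigma_1=-\sigma_2\ne0$ and $|l|=|m|$. In the second case the two inputs are multiples of vectors with
$$(u,\theta)=(l,\tfrac25\sigma_1c_s|l|),\qquad(u',\theta')=(m,-\tfrac25\sigma_1c_s|l|).$$
Since $k\cdot l=k\cdot m$, the velocity component of $q_k$ is parallel to $k$ and its other components vanish. Thus $\Pi_0q_k=0$ for these interactions.

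The first case gives exactly (1.3) for $\Pi_0U$. By uniqueness its velocity is the one in (NS), and (G) then bounds $\vartheta$. Hence $\Pi_0U\in L^2(0,T_1;\mathcal W)$.

*The acoustic part.* There is no resonance with exactly one nonzero index. So $w=U-\Pi_0U$ solves
$$\partial_tw-\nu_3\Delta w=\bar q(2\Pi_0U+w,w).\tag{4.3}$$
In particular $w=0$ for well-prepared data.

For a primitive vector $n\in\mathbb Z^3$, let $E_n\in\mathcal N$ be the unit vector in the direction $(u,p,\vartheta)=(n/|n|,c_s,0)$. Then $\mathsf A(jn)E_{\pm n}=\pm c_sj|n|E_{\pm n}$ for $j\in\mathbb Z$. This gives an orthogonal decomposition
$$w=\sum_{n\text{ primitive}}\varphi_n(t,n\cdot x)E_n,$$
where the $\varphi_n$ are real, mean-zero, periodic functions of one variable.

A resonance of three acoustic waves is a case of equality in the triangle inequality, so the wave vectors are collinear. If $j_1$, $j_2$ and $j_1+j_2$ are nonzero, the relation $\tau(j_1+j_2)=\tau_1j_1+\tau_2j_2$ between signs forces $\tau=\tau_1=\tau_2$. Hence, for a real constant $c_*$,
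$$\bar q(w,w)=c_*\sum_n|n|\,(\varphi_n^2)'(t,n\cdot x)E_n.$$
In one dimension $\|\varphi_n\|_{\mathcal W}\lesssim\|\varphi_n'\|_{L^2}\lesssim\|\nabla w\|_{L^2}$. For $w\in H^1\cap\mathcal W$ we deduce
$$\langle\bar q(w,w),w\rangle_{L^2}=0,\qquad\sum_{k\neq0}\frac{|\bar q(w,w)_k|}{|k|}\lesssim\sum_n\|\varphi_n\|_{\mathcal W}^2\lesssim\|\nabla w\|_{L^2}\|w\|_{\mathcal W}.\tag{4.4}$$

Choose $t_0<T_1$ with $w(t_0)\in\mathcal W\subset L^2$. Regard (4.3) as a linear equation with the given coefficient $b=2\Pi_0U+w$. We have $\|\bar q(b,z)\|_{H^{-1}}\lesssim\|b\|_{\mathcal W}\|z\|_{L^2}$. On intervals where $\|b\|_{L^2\mathcal W}$ is small, the Picard iterates therefore converge both in $L^2\mathcal W$ and in $C_tL^2\cap L^2H^1$. Thus $w$ belongs to the energy class locally on $[t_0,T_1)$.

By the first part of (4.4),
$$\tfrac12\tfrac d{dt}\|w\|_{L^2}^2+\nu_3\|\nabla w\|_{L^2}^2\le C\|\Pi_0U\|_{\mathcal W}\|w\|_{L^2}\|\nabla w\|_{L^2}.$$
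Hence $\nabla w\in L^2(t_0,T_1;L^2)$. Now (4.1) and the second part of (4.4) give
$$\|w\|_{L^2(t_0,t;\mathcal W)}\lesssim\|w(t_0)\|_{\mathbb B}+\int_{t_0}^t\big(\|\Pi_0U\|_{\mathcal W}+\|\nabla w\|_{L^2}\big)\|w\|_{\mathcal W}\,ds,$$
and (G) concludes the proof. ∎

Define
$$d^\varepsilon=\Psi^\varepsilon(U^\varepsilon,U^\varepsilon)-e^{-it\mathsf A/\varepsilon}\bar\Psi(U,U),\qquad\operatorname{osc}(\varepsilon)=[\![d^\varepsilon]\!]_T.$$

**Lemma 4.2.** We have $\operatorname{osc}(\varepsilon)\to0$, and Theorem 1(ii) holds.

*Proof.* Let $\Omega=c_s(\sigma|k|-\sigma_1|l|-\sigma_2|m|)$. By (2.4),
$$e^{it\mathsf A/\varepsilon}d^\varepsilon_k(t)=\sum_{l+m=k}\ \sum_{\Omega\ne0}\int_0^te^{-(t-s)\bar{\mathsf D}}e^{is\Omega/\varepsilon}\,\Pi_\sigma q_k(\Pi_{\sigma_1}U_l,\Pi_{\sigma_2}U_m)\,ds.$$
For sufficiently regular $U$, integrate by parts using $|(\bar{\mathsf D}+i\Omega/\varepsilon)^{-1}|\le\varepsilon/|\Omega|$. This gives
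$$|d^\varepsilon_k(t)|\lesssim\varepsilon\sum_{l+m=k}b_{lm}\Big(|U_l||U_m|(t)+e^{-\nu|k|^2t}|U_l||U_m|(0)+\int_0^te^{-\nu|k|^2(t-s)}|\partial_sU_l||U_m|\,ds\Big),\tag{4.5}$$
where $b_{lm}$ is the largest value of $|k|/|\Omega|$ among the terms present.

By (4.2), $d^\varepsilon$ is a quadratic function of $U\in L^2(0,T;\mathcal W)$, bounded uniformly in $\varepsilon$. By (4.5), it tends to zero when $U$ is a trigonometric polynomial with coefficients in $C_c^\infty(0,T)$. Such functions are dense, so $\operatorname{osc}(\varepsilon)\to0$.

For well-prepared data $\Omega=\pm c_s|k|$, so $b_{lm}\lesssim1$. In general, the product of the four numbers $|k|\pm|l|\pm|m|$ is the integer $(|k|^2-|l|^2-|m|^2)^2-4|l|^2|m|^2$. If it is nonzero, each factor has modulus at least $(|k|+|l|+|m|)^{-3}$. If one factor vanishes, the others have moduli $2|k|$, $2|l|$ and $2|m|$. Hence $b_{lm}\lesssim|l|^j|m|^j$, with $j=0$ in the well-prepared case and $j=4$ in general.

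Suppose $|D_x|^jU_{\rm in}\in\mathcal W$. The weight $\omega(k)=\min(|k|,n)^{j+1}$ satisfies $\omega(l+m)\lesssim\omega(l)+\omega(m)$. So (4.1) gives
$$\|\omega U\|_{L^2(0,t;\mathcal W)}\lesssim\||D_x|^jU_{\rm in}\|_{\mathcal W}+\int_0^t\|U\|_{\mathcal W}\|\omega U\|_{\mathcal W}\,ds.$$
Apply (G) and let $n\to\infty$. We obtain $|D_x|^{j+1}U\in L^2\mathcal W$, hence $|D_x|^j\bar q(U,U)\in L^1\mathcal W$.

Solving (1.4) mode by mode now shows that $|D_x|^jU\in L^\infty\mathcal W$ and $|D_x|^j\partial_tU\in L^1\mathcal W$. Therefore (4.5) is $O(\varepsilon)$ in $L^2\mathcal W\cap L^\infty\mathcal W$. ∎

## 5. Proof of Theorem 1

By Lemma 2.1(a), on any time interval,
$$\|\Gamma(f,g)\|_{\ell^1L^2V'}\lesssim\|f\|_{\ell^1L^\infty H}\|g\|_{\ell^1L^2V}+\|g\|_{\ell^1L^\infty H}\|f\|_{\ell^1L^2V}.\tag{5.1}$$
If $f$ is $\mathcal N$-valued, the first term alone suffices, because $|f_k|_V\lesssim|f_k|_H$ and $|g_k|_-\le|g_k|_V$.

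**Step 1: local theory.** On an interval starting at $t_0$ and of length at most $\varepsilon^2$, put
$$\|f\|_*=\varepsilon\|f\|_{\ell^1L^\infty H}+\|f\|_{\ell^1L^2V}.$$
There $\|Pf_k\|_{L^2}\le\varepsilon\|f_k\|_{L^\infty H}$. By (3.3), solutions of the linear equation satisfy
$$\|f\|_*\lesssim\varepsilon\|f(t_0)\|_{\mathcal WH}+\varepsilon\|S\|_{\ell^1L^2V'}.$$
By (5.1), $\varepsilon\|\Gamma(f,g)\|_{\ell^1L^2V'}\lesssim\|f\|_*\|g\|_*$. The contraction principle therefore gives a solution on $[t_0,t_0+\varepsilon^2]$ whenever $\varepsilon\|f(t_0)\|_{\mathcal WH}\le\eta_0$, with $\eta_0=\eta_0(\gamma)>0$.

For any solution with this datum, the norm $\|\cdot\|_*$ on $[t_0,t]$ tends to $\varepsilon\|f(t_0)\|_{\mathcal WH}$ as $t\downarrow t_0$, by dominated convergence. So it lies in the contraction ball for a short time. This gives uniqueness as long as the constructed solution satisfies $\varepsilon\|f(t)\|_{\mathcal WH}\le\eta_0$.

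**Step 2: the kinetic bound.** Let $f$ be a solution on $[0,t_1]$ with $t_1<T$, and let $\delta\le1$. Define $r$ by
$$f=f_L+\Psi^\varepsilon(f,f)+r,\qquad f_L=G^\varepsilon(t)Pf_{\rm in}.$$
Put $N_k=|f_{{\rm in},k}|_H+\|\Gamma(f,f)_k\|_{L^2(0,t_1;V')}$. By (3.3), Lemma 3.2 and (1.2),
$$\varepsilon\|f\|_{\ell^1L^\infty H}+\|r\|_{\ell^1L^2V}+[\![r]\!]_{t_1}\lesssim\varepsilon\sum_kN_k.\tag{5.2}$$

Make the bootstrap assumption
$$\|f-U^\varepsilon\|_{L^2(0,t_1;\mathcal WV)}+\|r\|_{\ell^1L^2(0,t_1;V)}\le1.\tag{5.3}$$
Below, $C_U$ depends only on $\gamma$, $\|U_{\rm in}\|_{\mathbb B}$ and $\|U\|_{L^2(0,T;\mathcal W)}$. By (4.2) and (5.3), $g=f-f_L$ satisfies $\|g\|_{\ell^1L^2(0,t_1;V)}\le C_U$.

With $a_l=|Pf_{{\rm in},l}|$, the last inequality in (1.2) gives
$$\|\Gamma(f_L,f_L)\|_{\ell^1L^2V'}\lesssim\sum_{l,m\neq0}\frac{a_la_m}{\max(|l|,|m|)}\lesssim\|Pf_{\rm in}\|_{\mathbb B}\|f_{\rm in}\|_{\mathcal WH}.$$
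Expand $\Gamma(f,f)=\Gamma(f_L,f_L)+2\Gamma(f_L,g)+\Gamma(g,g)$, and use (5.1) and the remark after it. For each interval $I\subset[0,t_1]$,
$$\|\Gamma(f,f)\|_{\ell^1L^2(I;V')}\le C_U\|f_{\rm in}\|_{\mathcal WH}+C\|f\|_{\ell^1L^\infty(I;H)}\|g\|_{\ell^1L^2(I;V)}.\tag{5.4}$$

For any partition of $[0,t_1]$ into intervals $I_j$, Minkowski's inequality gives
$$\sum_j\|g\|_{\ell^1L^2(I_j;V)}^2\le\|g\|_{\ell^1L^2(0,t_1;V)}^2.$$
We can thus choose at most $C_U$ intervals on each of which the norm of $g$ is below a small constant depending only on $\gamma$. On $I_j=[\tau_j,\tau_{j+1}]$, insert (5.4) in (3.3) and absorb the last term:
$$\|f\|_{\ell^1L^\infty(I_j;H)}\le C\|f(\tau_j)\|_{\mathcal WH}+C_U\|f_{\rm in}\|_{\mathcal WH}.$$
Iterating and returning to (5.4), we obtain
$$\sum_kN_k\le C_U\|f_{\rm in}\|_{\mathcal WH}.\tag{5.5}$$

**Step 3: comparison with the limit.** By the definitions of $r$ and $d^\varepsilon$,
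$$f-U^\varepsilon=G^\varepsilon(t)(Pf_{\rm in}-U_{\rm in})+r+d^\varepsilon+\Psi^\varepsilon(f+U^\varepsilon,f-U^\varepsilon).\tag{5.6}$$
Hence (4.2), (5.2) and (5.5) give, for $t\le t_1$,
$$[\![f-U^\varepsilon]\!]_t\le C_U\delta+C\int_0^t\|f+U^\varepsilon\|_{\mathcal WV}\|f-U^\varepsilon\|_{\mathcal WV}\,ds.$$
By (G), $[\![f-U^\varepsilon]\!]_{t_1}\le C_U\delta$.

If $\eta$ is small, the left side of (5.3) is therefore at most $1/2$, and $\varepsilon\|f\|_{\ell^1L^\infty H}\le\eta_0$. By Step 1, the solution extends by the fixed time $\varepsilon^2$. The left side of (5.3) is continuous in $t_1$ and vanishes at $t_1=0$. So the solution exists, and all these estimates hold, on $[0,T)$. Since $f^\perp=r^\perp$, this proves (i). Part (ii) is Lemma 4.2.

**Step 4: optimality.** A stationary solution of (1.4) in $\mathcal W$ is smooth, by the regularity argument in Lemma 4.2. The energy identities for (1.3) and then for (4.3) show that it vanishes. So if $U_{\rm in}\ne0$, there are $k$ and $t$ with $U_k(t)\ne U_k(0)$.

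On the other hand,
$$\partial_t\big(e^{it\mathsf A/\varepsilon}Pf_k\big)=-i\varepsilon^{-1}e^{it\mathsf A/\varepsilon}P(v\cdot k)f_k^\perp,$$
and $e^{it\mathsf A/\varepsilon}Pf_k\to U_k$ uniformly by (i). Thus
$$0<|U_k(t)-U_k(0)|\lesssim|k|\sqrt t\,\liminf\varepsilon^{-1}\|f_k^\perp\|_{L^2V}.$$
As $f^\perp=(f-U^\varepsilon)^\perp$, part (iii) follows. ∎

## 6. Proofs of Theorems 2 and 3

From now on time norms, including those in $N_k$, are taken over $(0,T)$. We decrease $\eta$ once more if necessary.

**Lemma 6.1.** There is $c_0=c_0(\gamma)>0$ with the following property. Let $\omega(t,r)\ge0$ be nondecreasing in $r\ge0$ and locally Lipschitz in $t$. Assume that, for some $j$,
$$\omega(t,br)\le b^j\omega(t,r)\quad(b\ge1),\qquad0\le\partial_t\omega\le c_0\lambda(r)\omega.$$
Then, writing $\omega=\omega(t,|D_x|)$, the solution in Theorem 1(i) satisfies
$$\|\omega f\|_{L^\infty H^0H}+\|\omega\Gamma(f,f)\|_{L^2H^0V'}\le C_{j,U}\|\omega(0)f_{\rm in}\|_{H^0H}.$$
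In particular, if $\omega$ does not depend on $t$,
$$\sum_k\omega(|k|)^2N_k^2\le C_{j,U}\|\omega f_{\rm in}\|_{H^0H}^2.\tag{6.1}$$

*Proof.* Replacing $\omega$ by $\min(\omega,n)$ preserves the hypotheses. So we may assume $\omega$ is bounded, and then all the quantities below are finite.

Distinguishing the case $|l|\le c_j|m|$, with $c_j$ small, from its complement gives
$$\omega(|l+m|)\le2\omega(|m|)+C_j\omega(|l|).$$
By Lemma 2.1(a) and symmetry, $|\Gamma(f,f)_k|_{V'}\lesssim\sum_{l+m=k}|f_l|_-|f_m|_V$. In the term where the weight falls on $f_m$, use
$$|f_l|_-|f_m|_V\lesssim|f_l|_H|f_m^\perp|_V+|f_l|_V|f_m|_H.$$
Young's convolution inequality yields
$$\|\omega\Gamma(f,f)\|_{H^0V'}\le C_j\|f\|_{\mathcal WV}\|\omega f\|_{H^0H}+C\|f\|_{\mathcal WH}\|\omega f^\perp\|_{H^0V},\tag{6.2}$$
with $C$ independent of $j$.

Let $y=\sum_k\omega^2\mathcal E_k(f_k)$. For small $c_0$, the term in $\lambda$ in Lemma 3.1 absorbs the contribution of $\partial_t\omega$. Hence
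$$y'+c\varepsilon^{-2}\|\omega f^\perp\|_{H^0V}^2\le C\|\omega\Gamma(f,f)\|_{H^0V'}^2.$$
Since $\varepsilon\|f\|_{\mathcal WH}\le C_U\eta$, the last term of (6.2) is absorbed on the left. Since $\|f\|_{L^2\mathcal WV}\le C_U$, Gronwall's lemma and (6.2) conclude the proof. ∎

**Proof of Theorem 2.** The weight $\langle r\rangle^s$ gives the first assertion. For the second, take
$$\omega=\langle r\rangle^s\big(b+t\lambda(r)\big)^{n/(2\alpha)},\qquad b=1+\frac n{2\alpha c_0}.$$
It remains to observe that $r=t^{-1/2}(t\lambda)^{1/2}$ if $\varepsilon r\le1$, and $r=\varepsilon^{\frac1\alpha-1}t^{-\frac1{2\alpha}}(t\lambda)^{\frac1{2\alpha}}$ if $\varepsilon r\ge1$. ∎

### An estimate for the initial layer

Fix $k$ and $n\in[1,\infty]$, and let $f^\flat=\mathbf 1_{|D_x|\le n}Pf$. Put
$$\psi=L^{-1}\Big[\Gamma(f^\flat,f^\flat)_k-i((v\cdot k)Pf_k)^\perp\Big],\qquad\Sigma_k=\Gamma(f,f)_k-\Gamma(f^\flat,f^\flat)_k.$$
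By Lemma 2.1, $\psi$ takes values in a fixed finite-dimensional space of functions that belong to $V$ with every polynomial weight. Its time derivative is controlled by
$$|\partial_tPf_l|\lesssim\varepsilon^{-1}|l|\,|f_l|_V.\tag{6.3}$$

Let $\phi_{\rm in}\perp\mathcal N$ be a Schwartz function, and set $\phi=e^{tL/\varepsilon^2}\phi_{\rm in}$. By (2.1) and Lemma 2.1(b), $\int_0^\infty|\langle v\rangle^2e^{\tau L}\phi_{\rm in}|_V^2\,d\tau<\infty$. Hence $\|v\phi\|_{L^2V'}=O(\varepsilon)$.

The function $z=f_k^\perp+\varepsilon\psi-\phi$ is orthogonal to $\mathcal N$ and solves
$$\partial_tz+i\varepsilon^{-1}((v\cdot k)z)^\perp-\varepsilon^{-2}Lz=\varepsilon^{-1}\Big[\Sigma_k+\varepsilon^2\partial_t\psi+i\big((v\cdot k)(\varepsilon\psi-\phi)\big)^\perp\Big].$$
The energy estimate (3.4) applies to $z$ and gives
$$\begin{aligned}|f_k^\perp(t)-\phi(t)|_H\lesssim{}&|f_k^\perp(0)-\phi_{\rm in}|_H+\|\Sigma_k\|_{L^2V'}+|k|\,\|v\phi\|_{L^2V'}\\&+\varepsilon|\psi(t)|+\varepsilon|\psi(0)|+\varepsilon^2\|\partial_t\psi\|_{L^2}+\varepsilon|k|\,\|\psi\|_{L^2}.\end{aligned}\tag{6.4}$$

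### Proof of Theorem 3(a)

*High frequencies.* Apply (6.1) with $\omega=\langle r\rangle^s\min(1,r/n)$, whose exponent $j$ does not depend on $n$. With (3.3), this gives
$$\lim_{n\to\infty}\limsup_{\varepsilon\to0}\sum_{|k|\ge n}\langle k\rangle^{2s}\|f_k^\varepsilon\|_{L^\infty H}^2=0.$$
If $\varepsilon\|f^\varepsilon_{\rm in}\|_{H^{s+1}H}\to0$, multiply this weight by $\max(1,\varepsilon r)$. Since $\kappa\max(1,\varepsilon|k|)\simeq\langle k\rangle$, we get the same conclusion for the tails in $L^2H^{s+1}V$.

For each fixed $k$, Theorem 1 gives
$$\|Pf_k^\varepsilon-U_k^\varepsilon\|_{L^\infty}+\|f_k^\varepsilon-U_k^\varepsilon\|_{L^2V}\to0.$$
As $|U_k^\varepsilon|=|U_k|$, Fatou's lemma transfers the tail bounds to $U^\varepsilon$. The tails of the initial layer are small because $e^{\tau L}$ is a contraction on $H$.

*The microscopic part at fixed $k$.* It remains to use (6.4). By (6.1) and (3.3), $f^\varepsilon$ is bounded in $L^\infty H^0H\cap L^2H^0V$, and
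$$\|f^\varepsilon-f^\flat\|_{L^2H^0V}\lesssim\varepsilon+1/n.$$
Write $g=f^\varepsilon-f^\flat$, so that $\Sigma=2\Gamma(f^\flat,g)+\Gamma(g,g)$. Lemma 2.1(a) and the Cauchy–Schwarz inequality give $\|\Sigma_k\|_{L^2V'}\lesssim\varepsilon+1/n$.

For fixed finite $n$, the second line of (6.4) is $O(\varepsilon)$, by (6.3). Let $\varepsilon\to0$, then $n\to\infty$, and finally $\phi_{\rm in}\to f_{{\rm in},k}^\perp$ in $H$. ∎

### Proof of Theorem 3(b)

*Reduction to truncated data.* Since $s>3/2$, Lemma 2.1(a) gives
$$\|\Gamma(h,g)\|_{H^sV'}\lesssim\|h\|_{H^sV}\|g\|_{H^sH}+\|h\|_{H^sH}\|g^\perp\|_{H^sV}.$$
Let $f$ be the solution with datum $\mathbf 1_{\varepsilon|D_x|\le1}U_{\rm in}$. Both $f$ and $f^\varepsilon$ are bounded in $L^\infty H^sH\cap L^2H^sV$. Apply Lemma 3.1 to $g=f^\varepsilon-f$, whose source is $\Gamma(f^\varepsilon+f,g)$. For small $\varepsilon$ the term in $g^\perp$ is absorbed, and Gronwall's lemma gives
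$$\|f^\varepsilon-f\|_{L^\infty H^sH}\lesssim\|f^\varepsilon_{\rm in}-U_{\rm in}\|_{H^sH}+\varepsilon^\beta.$$
It thus suffices to treat $f$. For this solution, (6.1) gives
$$\|\langle k\rangle^sN_k\|_{\ell^2}\lesssim1,\qquad\varepsilon\|\langle k\rangle^{s+1}N_k\|_{\ell^2}\lesssim\varepsilon^\beta.\tag{6.5}$$
By (3.3), $f$ is bounded in $L^\infty H^sH\cap L^2H^{s+1}V$. By Fatou's lemma $U\in L^\infty H^s\cap L^2H^{s+1}$, and then $\partial_tU\in L^2H^{s-1}$ by (1.3).

*The fluid part.* Estimate (5.6) in the norm $\|g\|_{L^2H^{s+1}V}+\|Pg\|_{L^\infty H^s}$.

* The data term is $O(\varepsilon^\beta)$.
* The term $r$ is $O(\varepsilon^\beta)$, by Lemma 3.2 and (6.5).
* The term $d^\varepsilon$ is $O(\varepsilon)$. This follows from (4.5) with $b_{lm}\lesssim1$, the heat energy estimate, the tame product estimate in $H^{s+1}$, and $H^s\cdot H^{s-1}\subset H^{s-1}$.
* By (4.1), the last term is bounded on $(0,t)$ by $C\int_0^t\|f+U\|_{H^{s+1}V}\|f-U\|_{H^{s+1}V}$.

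Therefore (G) gives $\|Pf-U\|_{L^\infty H^s}\lesssim\varepsilon^\beta$.

*The microscopic part.* For $\varepsilon|k|\ge1$ we have $\|f_k\|_{L^\infty H}\lesssim N_k\le\varepsilon|k|N_k$.

For $\varepsilon|k|\le1$, use (6.4) with $n=\infty$ and $\phi=0$, noting that $f^\perp(0)=0$. We have
$$\|\Sigma\|_{L^2H^sV'}\lesssim\|f\|_{L^\infty H^sH}\|f^\perp\|_{L^2H^sV}\lesssim\varepsilon.$$
By (6.3) and (3.3), the linear part of $\psi$ contributes $O(\varepsilon|k|N_k)$ to (6.4). In the $H^s$ norm, its quadratic part contributes at most
$$C\varepsilon\|f\|_{L^\infty H^sH}\big(\|f\|_{L^\infty H^sH}+\|f\|_{L^2H^{s+1}V}\big)\lesssim\varepsilon.$$
Summing in $k$ with (6.5) gives $\|f^\perp\|_{L^\infty H^sH}\lesssim\varepsilon^\beta$. ∎

## References

[BGL] C. Bardos, F. Golse, C. D. Levermore, *Fluid dynamic limits of kinetic equations I*, J. Stat. Phys. 63 (1991).

[Bo] F. Bouchut, *Hypoelliptic regularity in kinetic equations*, J. Math. Pures Appl. 81 (2002).

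[CC] C. Cao, K. Carrapatoso, *Hydrodynamic limit for the non-cutoff Boltzmann equation*, arXiv:2304.06362.

[CGT] K. Carrapatoso, I. Gallagher, I. Tristani, *The Navier–Stokes limit of kinetic equations for low regularity data*, arXiv:2503.12046.

[CRT] K. Carrapatoso, M. Rachid, I. Tristani, *Regularization estimates and hydrodynamical limit for the Landau equation*, arXiv:2107.12044.

[CW] M. Cannone, G. Wu, *Global well-posedness for Navier–Stokes equations in critical Fourier–Herz spaces*, Nonlinear Anal. 75 (2012).

[Da] R. Danchin, *Zero Mach number limit for compressible flows with periodic boundary conditions*, Amer. J. Math. 124 (2002).

[DLSS] R. Duan, S. Liu, S. Sakamoto, R. M. Strain, *Global mild solutions of the Landau and non-cutoff Boltzmann equations*, arXiv:1904.12086.

[G1] Y. Guo, *The Landau equation in a periodic box*, Comm. Math. Phys. 231 (2002).

[G2] Y. Guo, *Boltzmann diffusive limit beyond the Navier–Stokes approximation*, Comm. Pure Appl. Math. 59 (2006).

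[GL] P. Gervais, B. Lods, *Hydrodynamic limits for kinetic equations preserving mass, momentum and energy: a spectral and unified approach in the presence of a spectral gap*, arXiv:2304.11698.

[GT] I. Gallagher, I. Tristani, *On the convergence of smooth solutions from Boltzmann to Navier–Stokes*, arXiv:1903.02214.

[IT] T. Iwabuchi, R. Takada, *Global well-posedness and ill-posedness for the Navier–Stokes equations with the Coriolis force in function spaces of Besov type*, J. Funct. Anal. 267 (2014).

[JL] N. Jiang, C. D. Levermore, *Global existence and regularity of the weakly compressible Navier–Stokes system*, CSCAMM preprint 09-23.

[JX] N. Jiang, L. Xiong, *Diffusive limit of the Boltzmann equation with fluid initial layer in the periodic domain*, SIAM J. Math. Anal. 47 (2015).

[Ka] S. Kawashima, *The Boltzmann equation and thirteen moments*, Japan J. Appl. Math. 7 (1990).

[Ma] N. Masmoudi, *Incompressible, inviscid limit of the compressible Navier–Stokes system*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001).

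[Sc] S. Schochet, *Fast singular limits of hyperbolic PDEs*, J. Differential Equations 114 (1994).
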